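\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Explicit Limiting Wavefunctions at All Energies\\
for Bloch Electrons in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Bloch electrons on the square lattice in a magnetic field, the squared amplitude of the Bethe ansatz wavefunction is obtained at every energy from a continued fraction. When the flux $P/Q$ tends to any irrational number and the energy converges, the wavefunctions converge to a state that depends only on the limiting flux and energy. It is the only eigenstate at that energy. Its amplitude has no atoms, and at the center of the spectrum it is singular continuous for every irrational flux. At flux $P/Q$, local expectation values in two eigenstates of equal energy differ by $O(1/\log Q)$, uniformly in $P$ and the energy, Dirac points excepted. The known solution at flux $1/Q$ shows that this rate is optimal. The semi-classical limits at all rational fluxes are also determined, again apart from Dirac points.
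\end{abstract}

\maketitle

The wavefunctions of a lattice electron in a uniform magnetic field are less well understood than its spectrum \cite{ht}. For a rational flux $\phi=P/Q$ per plaquette, Wiegmann and Zabrodin \cite{wz} showed that the mid-band states are polynomials whose zeros obey Bethe ansatz equations. Hatsugai, Kohmoto and Wu \cite{hkw} solved these equations at the energy $E=0$ and followed the solution in two limits. For $\phi=1/Q\to0$ they obtained the unnormalizable amplitude $|\psi(x)|^2=2/\sin\pi x$. For Fibonacci ratios tending to the golden mean they observed a self-similar amplitude, which they analyzed numerically. Later work includes a conjectural string picture at other energies \cite{atw}, an analysis of the Bethe equations at small flux \cite{kr}, and scaling limits of the zero-energy products at the golden mean \cite{koch}. For arbitrary irrational flux and arbitrary energy, the Harper equation is now known to have no normalizable solution \cite{ajm,jit}. This leaves open whether the wavefunctions have an incommensurate limit at all. In this letter we prove that they do, for every irrational flux and every energy, and we compute the limit. The reason is a uniqueness theorem for eigenstates, Eq.~(\ref{main}) below, which to our knowledge is new and which contains the theorem of Ref.~\cite{jit}. We use Riedel's description of eigenstates by a linear system \cite{ri}, together with the vanishing of the hopping amplitude in the diagonal gauge, whose importance was recognized in Refs.~\cite{ajm,jit,bjk}.

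In terms of the two unitary magnetic hoppings, the Hamiltonian reads
\begin{equation}
H=U+U^\dagger+V+V^\dagger,\qquad UV=q^2VU,\qquad q=e^{i\pi\phi}.
\label{ham}
\end{equation}
We write $Q$ for the denominator of $\phi$ in lowest terms, with $Q=\infty$ when $\phi$ is irrational. We abbreviate $s_k=\sin\pi\phi k$ and $e(x)=e^{2\pi ix}$. Local observables are combinations of the operators $W_{m,n}=q^{-mn}U^mV^n$. These obey $W_aW_b=q^{a\wedge b}W_{a+b}$, where $a\wedge b=a_1b_2-a_2b_1$.

By an \emph{eigenstate} of energy $E$ we mean the functional $\omega(A)=\langle\psi,A\psi\rangle$ of a unit vector with $H\psi=E\psi$, in any unitary representation of (\ref{ham}). Equivalently, by the GNS construction, $\omega$ is a state on the rotation algebra with $\omega((H-E)^2)=0$. Eigenstates exist exactly when $E$ is in the Hofstadter spectrum, so $|E|\le4$. An eigenstate is specified by the numbers $c_{m,n}=\omega(W_{m,n})$, which have modulus at most one.

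Two simple facts will be used repeatedly. First, the rotation $(U,V)\to(V,U^\dagger)$ fixes $H$ and sends $W_{m,n}$ to $W_{-n,m}$, so it maps eigenstates to eigenstates. Second, if $(\phi_k,E_k)\to(\phi,E)$, any sequence of corresponding eigenstates has a subsequence along which all $c_{m,n}$ converge, and the limit is an eigenstate for $(\phi,E)$. Indeed, each of the conditions $\omega(A^\dagger A)\ge0$ and $\omega((H-E)^2)=0$, with $A$ local, involves finitely many $c_{m,n}$ and is continuous in $\phi$ and $E$.

The Bethe wavefunctions are examples. On sequences of period $2Q$, let $(Z\Psi)_l=q^l\Psi_l$ and $(S\Psi)_l=\Psi_{l+1}$, and put $U=iqZS$ and $V=-iS^{-1}Z$. Then $H\Psi=E\Psi$ becomes
\[
i(q^{l+1}+q^{-l})\Psi_{l+1}-i(q^{l-1}+q^{-l})\Psi_{l-1}=E\Psi_l ,
\]
which is the equation of Refs.~\cite{wz,hkw} for $\Psi_l=\Psi(q^l)$. Here $X=W_{1,1}$ equals $Z^2$. For any eigenstate we therefore write $X=e(x)$ and call the probability distribution $\mu$ of $x\in\mathbb R/\mathbb Z$ its \emph{amplitude}. For a Bethe wavefunction, $\mu$ gives the point $x=l\phi$ a weight proportional to $|\Psi_l|^2+|\Psi_{l+Q}|^2$. When $P=1$, $x$ is the coordinate of Ref.~\cite{hkw} shifted by $1/2$. The Fourier coefficients of the amplitude are
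\[
\rho_n=c_{n,n}=\int e(nx)\,d\mu(x),\qquad \rho_0=1,\qquad \rho_{-n}=\overline{\rho_n}.
\]

We begin by showing that the $\rho_n$ obey a closed recursion. The identities $\omega(HW_{m,n})=\omega(W_{m,n}H)=Ec_{m,n}$ give Riedel's system
\begin{equation}
p^nc_{m+1,n}+p^{-n}c_{m-1,n}+p^{-m}c_{m,n+1}+p^mc_{m,n-1}=Ec_{m,n},
\qquad p=q^{\pm1}.
\label{sys}
\end{equation}
Put $y_n=c_{n+1,n}$, $\tilde y_n=c_{n,n+1}$ and $u_n=c_{n+2,n}$. Put also $w_n=\frac12(y_n+y_{n-1}+\tilde y_n+\tilde y_{n-1})$, so that $|w_n|\le2$. The sum and the difference of the two equations at the site $(n,n)$ are
\begin{equation}
2\cos(\pi\phi n)\,w_n=E\rho_n,\qquad
s_n(y_n+y_{n-1}-\tilde y_n-\tilde y_{n-1})=0 .
\label{diag}
\end{equation}
At the site $(n+1,n)$, eliminating first $u_{n-1}$ and then $u_n$ between the two equations gives
\begin{align*}
s_1u_n+s_{2n+1}\rho_n+s_{2n+2}\rho_{n+1}&=Es_{n+1}y_n,\\
-s_1u_{n-1}+s_{2n}\rho_n+s_{2n+1}\rho_{n+1}&=Es_ny_n .
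\end{align*}
Replace $n$ by $n-1$ in the first line and add the second. Since $s_n(y_n+y_{n-1})=s_nw_n$ by (\ref{diag}), we obtain
\begin{equation}
s_{2n+1}\rho_{n+1}+2s_{2n}\rho_n+s_{2n-1}\rho_{n-1}=Es_nw_n
\label{rec0}
\end{equation}
for all $n$ and all $\phi$. Whenever $\cos\pi\phi n\ne0$, this closes:
\begin{equation}
s_{2n+1}\rho_{n+1}+s_{2n-1}\rho_{n-1}=v_n\rho_n,\qquad
v_n=\frac{E^2}{2}\tan\pi\phi n-2s_{2n}.
\label{rec}
\end{equation}

The recursion appears to leave $\rho_1$ free, but the bound $|\rho_n|\le1$ fixes it. To see this, take a second eigenstate, at flux $\phi'$ and energy $E'$, and mark its data by primes. Let
\[
G_n=s_{2n+1}(\rho_{n+1}\rho'_n-\rho_n\rho'_{n+1}).
\]
We insert (\ref{rec0}) for both states into $G_n-G_{n-1}$, for $n\ge1$, and use $|s_k-s'_k|\le\pi k|\phi-\phi'|$. The result is $Es_nw_n\rho'_n-E's'_nw'_n\rho_n$, up to an error of at most $8\pi n|\phi-\phi'|$. By (\ref{diag}), this expression equals $2w_nw'_n\sin\pi n(\phi-\phi')$, up to an error of at most $4|E-E'|$. Hence
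\[
|G_n-G_{n-1}|\le4|E-E'|+16\pi n|\phi-\phi'| .
\]
Since $G_0=s_1(\rho_1-\rho_1')$ and $|G_L|\le2|s_{2L+1}|$, we have for every $L\ge0$
\begin{equation}
|s_1|\,|\rho_1-\rho_1'|\le 2|s_{2L+1}|+4L|E-E'|+8\pi L(L+1)|\phi-\phi'| .
\label{comp}
\end{equation}

Call $(\phi,E)$ a \emph{Dirac point} if $Q$ is even and $E=0$. Until we take limits of the flux, we assume that $3\le Q\le\infty$ and that $(\phi,E)$ is not a Dirac point. For two eigenstates with the same flux and energy, $G_n$ is constant, and the constant vanishes. If $Q$ is odd, this is because $s_Q=0$. If $\phi$ is irrational, it is because $\inf_L|s_{2L+1}|=0$. If $Q$ is even, (\ref{diag}) and $E\ne0$ give $\rho_{Q/2}=\rho'_{Q/2}=0$, so that $G_{Q/2}=0$. Thus $\rho_1=\rho'_1$. Since $s_{2n+1}$ and $\cos\pi\phi n$ are nonzero for $1\le n\le Q/2-1$, Eq.~(\ref{rec}) gives
\begin{equation}
\rho_n=\rho'_n\qquad(|n|\le Q/2).
\label{same}
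\end{equation}

We can now write down the amplitude. Consider first an odd $Q=2N+1$. Define $D_N=1$, $D_{N+1}=0$ and $D_{n-1}=v_nD_n-s_{2n+1}^2D_{n+1}$. The sequence $s_1s_3\cdots s_{2n-1}D_n$ solves (\ref{rec}) for $1\le n\le N$. Because $s_{2N+1}=0$, every solution on $0\le n\le N$ is a multiple of it. So $\rho_0=1$ forces $D_0\ne0$, and
\begin{equation}
\rho_n=s_1s_3\cdots s_{2n-1}\frac{D_n}{D_0},\qquad
\rho_1=\cfrac{s_1}{v_1-\cfrac{s_3^2}{v_2-\cfrac{s_5^2}{v_3-\cdots}}}\ ,
\label{cf}
\end{equation}
where the fraction ends at $v_N$. For a Bethe wavefunction, or for a Bloch state of any momentum, $X^Q$ is a scalar. Then $\mu$ lives on $Q$ equally spaced points, and on these points
\begin{equation}
\mu(\{x\})=\frac1Q\Big(1+2\sum_{n=1}^N\rho_n\cos2\pi nx\Big).
\label{amp}
\end{equation}
This holds at every energy in the spectrum. For example, $\phi=1/3$ gives $\rho_1=1/(E^2-2)$. The mid-band weights at $x=-\frac13,0,\frac13$ are then $\frac12,0,\frac12$ for $E=0$ and $\frac14,\frac12,\frac14$ for $E=\pm\sqrt6$.

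For irrational flux the continued fraction is infinite. Let $A_n$ and $B_n$ solve (\ref{rec}) with $(A_0,A_1)=(1,0)$ and $(B_0,B_1)=(0,1)$. Then $\rho_n=A_n+\rho_1B_n$, and $-A_n/B_n$ is the fraction (\ref{cf}) cut off after $v_{n-1}$. Constancy of the Wronskian gives $s_{2L+1}(\rho_LB_{L+1}-\rho_{L+1}B_L)=s_1$. If $n\in\{L,L+1\}$ is the index with the larger $|B_n|$, it follows that
\begin{equation}
\Big|\rho_1+\frac{A_n}{B_n}\Big|\le\frac1{|B_n|}\le 2\Big|\frac{s_{2L+1}}{s_1}\Big| .
\label{err}
\end{equation}
These truncations converge to $\rho_1$ along any sequence with $s_{2L+1}\to0$, uniformly over the spectrum. Together with (\ref{rec}), this determines $\mu$.

We turn to the other observables. Write $|a|=\max(|a_1|,|a_2|)$. \emph{Any two eigenstates with the same flux and energy satisfy}
\begin{equation}
|c_a-c'_a|\le\frac{\sqrt2\,\pi\,7^{|a|-1}}{\log Q}
\qquad(1\le|a|\le Q/2).
\label{main}
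\end{equation}
\emph{In particular, for irrational flux there is exactly one eigenstate at each energy in the spectrum.}

Let $d=c-c'$. By (\ref{same}) and the rotation, $d_{m,n}=0$ for $|m|=|n|\le Q/2$. At the sites $(k,\pm k)$ with $0<k<Q/2$, the two equations (\ref{sys}) for $d$ have zero right-hand side, and their determinant is proportional to $s_{2k}\ne0$. They give $d_{k+1,\pm k}=-d_{k,\pm(k-1)}$, so these entries all have modulus $|d_{1,0}|$. Put $\delta_m=\max_{|n|\le m}|d_{m,n}|$, so that $\delta_0=0$ and $\delta_1=|d_{1,0}|$. For $|n|<m$ we solve (\ref{sys}) for $d_{m+1,n}$. This yields
\[
\delta_{m+1}\le\max(\delta_1,\,6\delta_m+\delta_{m-1})\qquad(m+1\le Q/2),
\]
and hence $\delta_m\le7^{m-1}|d_{1,0}|$. The other three sectors of the lattice follow by rotation. So (\ref{main}) will be proved once we show that every eigenstate obeys
\begin{equation}
\Big|\omega(U)-\frac E4\Big|\le\frac{\pi}{\sqrt2\,\log Q}.
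\label{nn}
\end{equation}
For this we use the basis in which $X$ is diagonal. We have $XU=q^{-2}UX$ and $XV=q^2VX$, so $U$ lowers $x$ by $\phi$ and $V$ raises it by $\phi$. Moreover
\begin{equation}
H=T+T^\dagger,\qquad T=U+V^\dagger=(1+q^{-1}X^\dagger)U .
\label{chiral}
\end{equation}

Suppose first that $Q$ is finite. The operators $U^Q=e^{i\kappa_1}$ and $V^Q=e^{i\kappa_2}$ are central. Every eigenstate is therefore an average of eigenstates in the $Q$-dimensional Bloch representations labeled by $\kappa$, and it suffices to treat these. We need Chambers' relation \cite{ch} with four independent hoppings. If $U_0$ and $V_0$ are the clock and shift matrices, with $U_0^Q=V_0^Q=1$, then
\[
\det(E-\xi U_0-\xi'U_0^\dagger-\eta V_0-\eta'V_0^\dagger)
=\Phi(E;\xi\xi',\eta\eta')-\xi^Q-\xi'^Q-\eta^Q-\eta'^Q ,
\]
with $\Phi$ symmetric in its last two arguments. Indeed, conjugation by $U_0$ and $V_0$ shows that in each monomial the powers of $\xi$ and $\xi'$, and those of $\eta$ and $\eta'$, agree modulo $Q$. The total degree is at most $Q$, the coefficient of $\xi^Q$ is $\det(-U_0)=-1$, and the rotation gives the symmetry.

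Put $\Delta(E)=\Phi(E;1,1)$, so that the Fermi curve is $\Delta(E)=2\cos\kappa_1+2\cos\kappa_2$. It is known that the $Q$ bands are disjoint, except that the two central ones touch at $E=0$ when $Q$ is even \cite{gap}. Away from Dirac points, $E$ is thus a simple eigenvalue and $\Delta'(E)\ne0$. First-order perturbation theory in $\xi$ gives $\Delta'\omega(U)=Qe^{i\kappa_1}-C$, where $C$ is the derivative of $\Phi$ in its second argument at $(E;1,1)$. The other three hoppings give the same $C$, by the symmetry of $\Phi$. Fixing $C$ from $\omega(H)=E$, we find
\begin{equation}
\omega(U)=\frac E4+\frac{Q}{\Delta'}\Big(e^{i\kappa_1}-\frac\Delta4\Big),\qquad
\omega(V)=\frac E4+\frac{Q}{\Delta'}\Big(e^{i\kappa_2}-\frac\Delta4\Big).
\label{hf}
\end{equation}
This derivation also applies when $Q=1$ or $2$. Everywhere on the Fermi curve, (\ref{hf}) gives
\[
\Big|\omega(U)-\frac E4\Big|^2+\Big|\omega(V)-\frac E4\Big|^2=2\gamma^2,\qquad
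\gamma=\frac{Q}{|\Delta'|}\sqrt{1-\frac{\Delta^2}{16}} .
\]

To bound $\gamma$, choose the point of the Fermi curve with $\kappa_2=-\kappa_1$, where $|{\rm Im}\,\omega(T)|=2\gamma$. By (\ref{chiral}), $H$ describes a ring of $Q$ sites $x=\theta+l\phi$, with hoppings $t_l=\langle l-1|T|l\rangle$ of modulus
\[
|t_l|=2\big|\cos\pi\big(\theta+(l-\tfrac12)\phi\big)\big| .
\]
The eigenvalue equation says that the current $j={\rm Im}(t_l\overline{\psi_{l-1}}\psi_l)$ is the same on every bond. Thus $2\gamma=Q|j|$. Either $j=0$, or all $t_l$ are nonzero and
\[
|j|\sum_l\frac1{|t_l|}\le\sum_l|\psi_{l-1}\psi_l|\le1 .
\]
The points $\theta+(l-\frac12)\phi$ are spaced by $1/Q$ on the circle, so the $r$-th smallest $|t_l|$ is at most $\pi r/Q$. Hence $\sum_l|t_l|^{-1}\ge(Q/\pi)\log Q$. This gives $\gamma\le\pi/(2\log Q)$ and proves (\ref{nn}) for rational flux.

The solution of Ref.~\cite{hkw} shows that the rate cannot be improved. Take $P=1$, $Q$ odd, $E=0$ and $\theta=0$. One hopping vanishes, and the ring opens into a chain of sites $1,\dots,Q$ with hoppings of modulus $2\sin(\pi l/Q)$. The zero mode lives on the odd sites, its modulus is symmetric about the middle, and
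\[
\frac{|\psi_{2l+1}|^2}{|\psi_1|^2}=\prod_{k=1}^l\frac{\sin^2(\pi(2k-1)/Q)}{\sin^2(2\pi k/Q)} .
\]
For $1\le l\le Q/4$, compare this with the Wallis product $\prod_{k\le l}(1-1/2k)^2=1/(\pi l)+O(l^{-2})$. Since $\sin t/t$ decreases on $[0,\pi/2]$, their ratio lies between $1$ and $(t/\sin t)^2$ with $t=2\pi l/Q$. Summation gives $|\psi_1|^{-2}=(2/\pi)\log Q+O(1)$. The only occupied neighbors on the ring are the sites $Q$ and $1$, so $|\omega(U)|=|\psi_1|^2$. Changing the signs of $U$ and $V$ gives a second zero-energy eigenstate with the opposite $\omega(U)$. For this pair $|d_{1,0}|\sim\pi/\log Q$, which is within a factor $\sqrt2$ of (\ref{main}).

Now let the flux be irrational. We first show that \emph{the amplitude $\mu$ has no atoms, at any energy.} Suppose that $\mu(\{\theta\})>0$, and let $\mathcal H_l$ be the eigenspace of $X$ with eigenvalue $e(\theta+l\phi)$. These spaces are mutually orthogonal, and their sum is invariant under $U^{\pm1}$ and $V^{\pm1}$. The normalized projection of $\psi$ onto this sum is thus an eigenstate $\omega'$ with a purely atomic amplitude. The operator $W_{-1,1}$ maps $\mathcal H_l$ onto $\mathcal H_{l+2}$, so $\omega'(W_{-n,n})\to0$ as $n\to\infty$. Applying (\ref{same}) to $\omega'$ and its rotation gives $\omega'(W_{n,n})\to0$. This contradicts Wiener's theorem, by which the Fourier coefficients of an atomic probability measure do not tend to zero.

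Since $s_n\ne0$ for $n\ge1$, the second equation of (\ref{diag}) gives $y_n-\tilde y_n=(-1)^n(y_0-\tilde y_0)$. In operator form,
\[
\omega(U)-\omega(V)=\omega\big(U(-q^{-1}X)^n\big)-\omega\big(V(-qX)^n\big)\qquad(n\ge0).
\]
Average over $0\le n<L$ and let $L\to\infty$. By the mean ergodic theorem, the averages of $(-q^{\mp1}X)^n\psi$ converge to the projections of $\psi$ onto the eigenspaces $X=-q^{\pm1}$. These projections vanish, since $\mu$ has no atoms. Therefore $\omega(U)=\omega(V)$. By rotation all four hoppings have the same expectation value, which must be $E/4$. This proves (\ref{nn}) for $Q=\infty$ and completes the proof of (\ref{main}).

The theorem of Ref.~\cite{jit} follows at once. A normalizable solution of the Harper equation, at any phase, is an eigenstate in a representation where $U$ is diagonal and $V$ is a shift. Uniqueness and the rotation would give $\omega(U^n)=\omega(V^n)\to0$, again contradicting Wiener's theorem.

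We can now take the incommensurate limit. \emph{Let $\phi$ be irrational and let $(\phi_k,E_k)\to(\phi,E)$. For any choice of eigenstates at $(\phi_k,E_k)$, every $c_{m,n}$ converges to its value in the unique eigenstate at $(\phi,E)$.} Indeed, every subsequential limit is an eigenstate at $(\phi,E)$, and there is only one. In particular, the amplitudes of the Bethe wavefunctions converge weakly to the measure given by (\ref{rec}) and (\ref{err}). Since this measure has no atoms, the largest probability at a single site tends to zero.

Equation~(\ref{comp}) also gives a rate. Take $\phi$ to be the golden mean. One of any two consecutive Fibonacci numbers $F$ is odd, and $|s_F|=O(1/F)$. Choosing $2L+1=F$ optimally, we find
\[
|\rho_1-\rho'_1|=O\big(|E-E'|^{1/2}+|\phi-\phi'|^{1/3}\big).
\]
By (\ref{rec}), the same holds for each fixed $\rho_n$. For the zero-energy sequence of Ref.~\cite{hkw}, the error is $O(Q^{-2/3})$.

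Next consider the semi-classical limit, in which the limiting flux $\phi=P/Q$ is rational, with any $Q\ge1$. \emph{Let $(\phi_k,E_k)\to(\phi,E)$, where the denominators of $\phi_k$ tend to infinity and none of these pairs, including the limit, is a Dirac point. Then all $c_{m,n}$ again converge, to a limit that depends only on $(\phi,E)$.} The invariance argument below is the usual semi-classical one (compare Ref.~\cite{hs}). The new input is (\ref{main}), which settles the band centers.

Let $\omega$ be a subsequential limit. It is rotation invariant, by (\ref{main}). It is also the average of the Bloch eigenstates of energy $E$ with respect to a probability measure $\sigma$ on the Fermi curve. Take $a=(m,n)$. At flux $\phi_k$, the commutator
\[
[H,W_{Qa}]=2i\sum_b\sin(\pi\phi_kQ\,b\wedge a)\,W_{Qa+b}
\]
has expectation zero, where $b$ runs over the four unit vectors. Divide by $\phi_k-\phi$ and pass to the limit. This gives
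\[
\omega\big([n(U-U^\dagger)-m(V-V^\dagger)]W_{Qa}\big)=0 .
\]
At flux $\phi$ we have $W_{Qa}=\pm e^{i(m\kappa_1+n\kappa_2)}$, so (\ref{hf}) turns this into
\[
\int(n\sin\kappa_1-m\sin\kappa_2)\,e^{i(m\kappa_1+n\kappa_2)}\,d\sigma=0 .
\]
Thus $\sigma$ is invariant under the Hamiltonian flow of $\cos\kappa_1+\cos\kappa_2$. If $\Delta(E)\ne0$, the Fermi curve is a point or a single periodic orbit, and $\sigma$ is its time average. If $\Delta(E)=0$, the curve consists of the saddles $(0,\pi)$ and $(\pi,0)$ and the orbits joining them. By Poincar\'e recurrence, $\sigma$ lives on the saddles. The rotation exchanges them, so each has weight $1/2$. In all cases $\sigma$ is determined, which proves the claim.

For $\phi=0$ we have $2\pi x=\kappa_1+\kappa_2$. For $0<|E|<4$ the limiting amplitude then has the WKB density, proportional to $(16\cos^2\pi x-E^2)^{-1/2}$ where this is real. At $E=0$ this expression becomes the inverse sine law of Ref.~\cite{hkw}, whose normalized limit is the point mass at $x=1/2$.

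We return to the center of the spectrum. \emph{For every irrational flux, the amplitude at $E=0$ is singular continuous.} Atoms have already been excluded. Put $h(x)=4\cos^2\pi(x+\phi/2)$. At $E=0$, Eq.~(\ref{rec0}) states that
\[
\int h(x-\phi)\,e(n(x-\phi))\,d\mu=\int h(x)\,e(n(x+\phi))\,d\mu
\]
for all $n$. This is an identity between two measures, and so it holds for their absolutely continuous parts. The density $f$ of the absolutely continuous part of $\mu$ therefore satisfies
\[
h(x+\phi)f(x+\beta)=h(x)f(x),\qquad\beta=2\phi .
\]
Suppose that $f\ne0$. The rotation by $\beta$ is ergodic, so $f>0$ almost everywhere. Let $g(x)=\log h(x)-\log h(x+\phi)$. Then
\begin{equation}
g_M(x):=\sum_{j=0}^{M-1}g(x+j\beta)=\log f(x+M\beta)-\log f(x).
\label{cob}
\end{equation}

There are infinitely many coprime pairs $(K,M)$ with $K$ odd and $M\beta=K+\epsilon$, where $|\epsilon|<1/(2M)$ \cite{note}. Along them, (\ref{cob}) tends to zero in measure. On the other hand, the Fourier series of $\log h$ gives $\hat g_M(0)=0$ and
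\[
|\hat g_M(n)|=\frac{|1-e(n\phi)|}{|n|}\,\Big|\frac{\sin\pi n\epsilon}{\sin\pi n\beta}\Big|\qquad(n\ne0).
\]
We estimate these coefficients as in Ref.~\cite{lm}. Let $\|\cdot\|$ denote the distance to the nearest integer. Any $M$ consecutive multiples of $\beta$ are $1/(2M)$-separated on the circle. For $0<|n|<M$ we have $|\hat g_M(n)|\le\pi/(M\|n\beta\|)$, and these squares sum to $O(1)$. For $jM\le|n|<(j+1)M$ with $j\ge1$ we have $|\hat g_M(n)|\le2(jM)^{-1}\min(M,\|n\beta\|^{-1})$, and these squares sum to $O(j^{-2})$. So $g_M$ is bounded in $L^2$, and hence tends to zero in $L^1$. But $K$ is odd, so $|1-e(M\phi)|\to2$. Also $|\sin\pi M\epsilon/\sin\pi\epsilon|\ge2M/\pi$. Thus $\liminf|\hat g_M(M)|\ge4/\pi$, a contradiction, and $f=0$.

To summarize, the amplitude of the Bethe wavefunction is given at every energy by the continued fraction (\ref{cf}) and the sum (\ref{amp}). It has an incommensurate limit for every irrational flux, and this limit does not depend on the Bloch momentum or on the approximating sequence. The limiting state is the only eigenstate at its energy. At rational flux the same uniqueness holds up to the error $O(1/\log Q)$, and the inverse sine solution of Ref.~\cite{hkw} attains this order.

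We close with the limits of these results. Our limit is taken in the variable $x=l\phi$ on the circle, so it does not give the multifractal spectrum in the lattice coordinate $l$. We have not located the Bethe roots for $E\ne0$, and Dirac points are not covered. At irrational flux and $E\ne0$ we have proved that $\mu$ is continuous, but not that it is singular. We expect that it is, and the recursion (\ref{rec}) suggests a concrete route: it would be a first step to show that its bounded solution does not tend to zero.

\end{document}
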